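\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\hh}{\hat{\mathfrak{H}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Ji}{\ker(\hat\zeta)}

\begin{document}
\title{A short proof of the asymptotic duality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen's asymptotic duality theorem lifts Hoffman's mod $p$ duality for multiple harmonic sums to all powers of $p$. We give a short, self-contained proof. The generating series of the multiple harmonic sums is a non-commutative binomial coefficient, and regrouping its factors shows that it obeys Pascal's rule and the absorption rule. Duality follows by evaluating one such coefficient with each rule in turn. The proof uses no integrals, connected sums, dual compositions or induction on the weight. The same regrouping gives the formula of Maesaka, Seki and Watanabe.
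\end{abstract}
\maketitle

\section{Introduction}
Euler found that the harmonic numbers can be written as alternating binomial sums:
\[
\sum_{n=1}^N\frac1n=\sum_{n=1}^N\frac{(-1)^{n-1}}{n}\binom Nn .
\]
The extension of this formula to nested sums is the source of a large family of congruences modulo prime powers.

\subsection{Multiple harmonic sums}
Let $\bs=(s_1,\ldots,s_k)$ be a \emph{composition}, that is, a possibly empty list of positive integers. Its \emph{weight} is $w(\bs)=s_1+\cdots+s_k$ and its \emph{depth} is $k$. For $n\geq0$ put
\[
H_n(\bs):=\sum_{n\geq n_1>\cdots>n_k\geq1}\frac{1}{n_1^{s_1}\cdots n_k^{s_k}},\qquad H_n(\varnothing):=1.
\]

\begin{definition}[Rosen \cite{Ros}]\label{defar}
Rational numbers $\alpha_\bs$, indexed by compositions, form an \emph{asymptotic relation} if for each $d\geq1$ we have
\begin{equation}\label{eqar}
\sum_{w(\bs)<d}\alpha_\bs\,p^{w(\bs)}H_{p-1}(\bs)\equiv0\pmod{p^d}
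\end{equation}
for all but finitely many primes $p$.
\end{definition}

Rosen constructs two families of such relations. The first \cite[Theorem 4.1]{Ros} is the $p$-adic reversal formula
\[
H_{p-1}(\bs)=(-1)^{w(\bs)}\sum_{a_1,\ldots,a_k\geq0}\Bigg[\prod_{j=1}^k\binom{s_j+a_j-1}{a_j}p^{a_j}\Bigg]H_{p-1}(s_k+a_k,\ldots,s_1+a_1).
\]
He obtains it by replacing each $n_j$ with $p-n_j$ and expanding $(p-n_j)^{-s_j}$ by the binomial series, which leaves nothing to simplify. The second and deeper family is given by the asymptotic duality theorem \cite[Theorem 4.5]{Ros}, the subject of this note.

\subsection{Results}
We prove the asymptotic duality theorem in full, as Theorem \ref{thmdual}. Apart from the standard rule for multiplying nested sums, recalled in Sec.~\ref{secalg}, nothing is assumed about multiple harmonic sums.

The new step is Lemma \ref{lemkey}, which rests on the identity
\[
(1+cr)\,c=c\,(1+rc),
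\]
valid in every ring. In Sec.~\ref{secbin} the lemma yields Hoffman's extension of Euler's formula, for all compositions at once and in the exact form that the theorem requires. In Sec.~\ref{secdual} we deduce the theorem. Sec.~\ref{seccalc}, which is not needed for the proof, contains an example and a second use of the lemma.

\subsection{Related work}
Rosen's proof quotes Hoffman's identity (Proposition \ref{prophof} below), and that identity carries most of the difficulty. Seki's star version of the theorem \cite{Sek} and Ishida's recent $q$-analogue \cite{Ish} quote generalizations of it.

Hoffman \cite[Theorem 4.2]{Hof15} proves the identity for sums with weak inequalities, by an induction on the weight with two cases. He then passes to strict inequalities by a computation with quasi-symmetric functions \cite[Theorem 3.2]{Hof15}. The version with weak inequalities was found independently by Kawashima \cite{Kaw}. It has short proofs by multiple integrals (Yamamoto \cite{Yam}) and by connected sums (Seki and Yamamoto \cite{SY}), after which the passage to strict inequalities is still needed. One can also compare coefficients in the Landen connection formula for multiple polylogarithms \cite[Proposition 9]{OU}, which is proved by induction from their differential equations; Imatomi \cite{Ima} derives the mod $p$ duality from a formula of this type. Each of these arguments follows a transformation through a composition one step at a time. Here the only object is the finite product whose expansion defines the sums, and we only move its brackets.

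That product is a standard generating series; see for instance \cite{CM}. Products of the same shape occur in Schlosser's non-commutative Chu--Vandermonde sums \cite[Theorem 4.1]{Sch}, which he proves by induction, and our formula \eqref{eqvan} is a close relative of those sums. The computation in Sec.~\ref{secdual} follows Rosen's. The one change is that the last term of the sum is treated together with the others. This removes the need for his auxiliary relation $\sum_{j\geq1}(-p)^jH_{p-1}(\{1\}^j)=0$ and for the fact that asymptotic relations form an ideal.

\section{Hoffman's algebra}\label{secalg}
We use the notation of \cite{Hof97,Ros}. Let $\h=\Q\langle x,y\rangle$ and $\hh=\Q\langle\!\langle x,y\rangle\!\rangle$ be the rings of polynomials and of power series in two non-commuting variables. Put $\h^1=\Q+\h y$ and $\hh^1=\Q+\hh y$. With $z_s=x^{s-1}y$, the words in $\h^1$ are the products $z_\bs=z_{s_1}\cdots z_{s_k}$, and $z_\bs$ has degree $w(\bs)$. The series $\sum\alpha_\bs z_\bs\in\hh^1$ whose coefficients form an asymptotic relation make up the kernel of Rosen's weighted finite multiple zeta function, so we denote this set by $\Ji$.

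Extend $H_n$ linearly to $\h^1$ by $H_n(z_\bs)=H_n(\bs)$. The \emph{harmonic product} is the bilinear operation determined by $1*\alpha=\alpha*1=\alpha$ and
\[
z_s\alpha*z_t\beta=z_s(\alpha*z_t\beta)+z_t(z_s\alpha*\beta)+z_{s+t}(\alpha*\beta).
\]
It respects degree, so it extends to $\hh^1$. The three terms on the right correspond to the three ways in which the largest indices of two nested sums can compare. Hence
\begin{equation}\label{eqstuffle}
H_n(\alpha*\beta)=H_n(\alpha)H_n(\beta)\qquad(\alpha,\beta\in\h^1).
\end{equation}

\begin{definition}
Let $\psi$ be the substitution $x\mapsto x+y$, $y\mapsto-y$ on $\hh$, which preserves $\hh^1$. Define $\Phi:\hh^1\to\hh^1$ by
\[
\Phi(\alpha):=(1+y)\left(\frac1{1+y}*\alpha\right).
\]
\end{definition}
These are the maps $\psi_2$ and $\Phi_2$ of \cite{Ros}.

\section{Non-commutative binomial coefficients}\label{secbin}

\subsection{Generating series}
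\begin{definition}
For $m\geq1$ let $r_m:=(m-x)^{-1}=\sum_{s\geq1}x^{s-1}/m^s$. For $c\in\hh$ put
\[
B_n(c):=(1+r_nc)(1+r_{n-1}c)\cdots(1+r_1c),
\]
with $B_0(c)=1$ and $B_n(c)=0$ for $n<0$.
\end{definition}
If $c$ is a number and $x$ is set to $0$, then $B_n(c)$ becomes $\binom{n+c}{n}$.

For $f\in\hh$ and a word $u$, let $\langle f,u\rangle$ be the coefficient of $u$ in $f$, and extend linearly to $u\in\h$. For $\alpha\in\h^1$ and $n\geq 0$ we have
\begin{equation}\label{eqgen}
\langle B_n(y),\alpha\rangle=H_n(\alpha),\qquad \langle B_n(x-y),\alpha\rangle=H_n(\psi(\alpha)).
\end{equation}
The first formula comes from multiplying out the factors $1+r_my=1+\sum_sz_s/m^s$. For the second, note that the transpose of $\psi$ is the substitution $x\mapsto x$, $y\mapsto x-y$: in degree one we are transposing a $2\times2$ matrix, and in higher degrees its tensor powers. This substitution takes $B_n(y)$ to $B_n(x-y)$.

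Words ending in $x$ contribute nothing to \eqref{eqgen}. For $f,g\in\hh$ we therefore write $f\equiv g$ when $f-g\in\hh x$. Such congruences may be added, and may be multiplied on the left by any series.

\subsection{Absorption and Pascal's rule}
The following lemma is the analogue of
\[
\binom{n+c-1}{n}=\frac cn\binom{n+c-1}{n-1}=\binom{n+c}{n}-\binom{n+c-1}{n-1}.
\]

\begin{lemma}\label{lemkey}
For all $n\geq1$ and $c\in\hh$,
\[
B_n(c-1)\;\equiv\;r_n\,c\,B_{n-1}(c)\;=\;B_n(c)-B_{n-1}(c).
\]
\end{lemma}
\begin{proof}
The equality is the definition of $B_n(c)$. For the congruence, use $1+r_m(c-1)=r_m(m-1-x+c)$ and $(m-x+c)r_m=1+cr_m$ to regroup the product:
\begin{align*}
B_n(c-1)&=\big[r_n(n-1-x+c)\big]\big[r_{n-1}(n-2-x+c)\big]\cdots\big[r_1(c-x)\big]\\
&=r_n\,(1+cr_{n-1})\cdots(1+cr_1)\,(c-x).
\end{align*}
Modulo $\hh x$, the last factor may be replaced by $c$. Moving this $c$ to the left by means of $(1+cr_m)c=c(1+r_mc)$ gives $r_ncB_{n-1}(c)$.
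\end{proof}

\subsection{Hoffman's identity}
\begin{proposition}[Hoffman \cite{Hof15}]\label{prophof}
For all $N\geq1$ and $\alpha\in\h^1$,
\[
H_{N-1}(\psi(\alpha))=\sum_{n=1}^N(-1)^{n-1}\binom NnH_{n-1}(\alpha).
\]
\end{proposition}
\begin{proof}
We evaluate $B_{N-1}(y-N)$ in two ways. The first form of Lemma \ref{lemkey} gives
\[
B_m(y-m-1)\equiv r_m(y-m)\,B_{m-1}(y-m)=-\big(1+r_m(x-y)\big)B_{m-1}(y-m).
\]
Using this for $m=N-1,\ldots,1$, we get
\[
B_{N-1}(y-N)\equiv(-1)^{N-1}B_{N-1}(x-y).
\]
The second form, $B_n(c-1)\equiv B_n(c)-B_{n-1}(c)$, also holds trivially for $n\leq0$. It says that lowering $c$ by one takes a first difference in $n$. Lowering $c$ by $N$ therefore takes an $N$-th difference:
\[
B_{N-1}(y-N)\equiv\sum_{n=0}^N(-1)^{N-n}\binom NnB_{n-1}(y).
\]
Since $B_{-1}(y)=0$, the two evaluations give
\begin{equation}\label{eqvan}
B_{N-1}(x-y)\equiv\sum_{n=1}^N(-1)^{n-1}\binom NnB_{n-1}(y).
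\end{equation}
Pair both sides with $\alpha$ and apply \eqref{eqgen}.
\end{proof}

\section{The asymptotic duality theorem}\label{secdual}
Fix an integer $N\geq1$ and put $W_n(z_\bs):=N^{w(\bs)}H_n(\bs)$. This vanishes when the depth of $\bs$ exceeds $n$. So $W_n$ extends termwise, as a finite sum, to every series in $\hh^1$ with finitely many words of each depth. All words in $y^j*z_\bs$ have depth at least $j$, so $\frac1{1+y}*z_\bs$ and $\Phi(z_\bs)$ are series of this kind.

\begin{theorem}[Asymptotic Duality Theorem, Rosen \cite{Ros}]\label{thmdual}
For every $\alpha\in\hh^1$,
\[
\Phi(\alpha)-\psi(\alpha)\in\Ji.
\]
Moreover, for every $N\geq1$ and every composition $\bs$, there is an equality of rational numbers
\begin{equation}\label{eqexact}
W_{N-1}(\Phi(z_\bs))=W_{N-1}(\psi(z_\bs)).
\end{equation}
\end{theorem}
\begin{proof}
Put $\beta=\frac1{1+y}*z_\bs$. The number $W_{n-1}(y^j)$ is the $j$-th elementary symmetric function of the $N/m$ with $1\leq m<n$, so \eqref{eqstuffle} gives
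\[
\frac Nn\,W_{n-1}(\beta)=\frac Nn\prod_{m=1}^{n-1}\left(1-\frac Nm\right)\cdot W_{n-1}(z_\bs)=(-1)^{n-1}\binom NnW_{n-1}(z_\bs).
\]
Sum this over $1\leq n\leq N$. On the left, the terms with $n<N$ add up to $W_{N-1}(y\beta)$, with $n$ as the largest index of the nested sum, and the term $n=N$ is $W_{N-1}(\beta)$. The left side is therefore $W_{N-1}(\Phi(z_\bs))$. Since $\psi$ preserves degree, the right side is $W_{N-1}(\psi(z_\bs))$ by Proposition \ref{prophof}. This proves \eqref{eqexact}.

Now let $N=p$ be prime and fix $d\geq1$. The series $\Phi(z_\bs)-\psi(z_\bs)$ has integer coefficients and the sums $H_{p-1}$ are $p$-integral. Hence the terms of weight at least $d$ in \eqref{eqexact} vanish modulo $p^d$, and $\Phi(z_\bs)-\psi(z_\bs)$ satisfies \eqref{eqar} for every $p$.

Finally, let $\alpha=\sum\alpha_\bs z_\bs\in\hh^1$. Neither $\Phi$ nor $\psi$ lowers degree, so only the finitely many $\alpha_\bs$ with $w(\bs)<d$ affect the part of $\Phi(\alpha)-\psi(\alpha)$ of degree less than $d$. By linearity, $\Phi(\alpha)-\psi(\alpha)$ satisfies \eqref{eqar} for every $p$ dividing none of their denominators.
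\end{proof}

\section{Further calculations}\label{seccalc}

\subsection{An example}
Take $N=3$ and $\bs=(1)$. Up to words of depth at least three, $\Phi(z_1)=z_1-z_2-z_1z_1+z_2z_1$, while $\psi(z_1)=-z_1$. So \eqref{eqexact} reads
\[
3H_2(1)-9H_2(2)-9H_2(1,1)+27H_2(2,1)=-3H_2(1),
\]
that is, $\frac92-\frac{45}4-\frac92+\frac{27}4=-\frac92$.

\subsection{The Maesaka--Seki--Watanabe formula}
We may also iterate the first form of Lemma \ref{lemkey} starting from $B_{N-1}(y)$. With factors ordered by decreasing $m$, the result is
\[
B_{N-1}(y)\equiv\prod_{m=N-1}^{1}r_m\,(N-m+y)=\prod_{m=N-1}^{1}\left(1-\frac xm\right)^{-1}\left(1+\frac y{N-m}\right),
\]
where the equality uses $\prod m=\prod(N-m)$. Write $z_\bs=u_1\cdots u_d$ with letters $u_i\in\{x,y\}$. Comparing coefficients of this word gives
\[
H_{N-1}(\bs)=\sum_{\substack{N>m_1\geq\cdots\geq m_d\geq1\\ m_i>m_{i+1}\text{ if }u_i=y,\ i<d}}\ \prod_{u_i=x}\frac1{m_i}\prod_{u_i=y}\frac1{N-m_i}.
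\]
This is the formula of Maesaka, Seki and Watanabe \cite[Theorem 1.3]{MSW}. They proved it by connected sums and used it to obtain another $p$-adic lift of Hoffman's duality. Both their lift and Rosen's thus follow from Lemma \ref{lemkey}.

\end{document}
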